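\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{qst}[thm]{Question}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MT}{MT\theta}

\begin{document}

\title{Every 2-link has Brunnian exotic copies after stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{Abstract}: We prove that every 2-link in every closed oriented 4-manifold has infinitely many exotic copies once a suitable number of $S^2\times S^2$ summands is added to the ambient manifold. All proper sublinks of the copies are smoothly isotopic to those of the given link. There is no hypothesis on the link group or on the homology classes of the components. The main step is to show that every closed oriented 4-manifold is stably diffeomorphic to a symplectic one. We also find a single 4-manifold in which all 2-links from $S^4$ have exotic copies and all orientable surface groups occur as groups of exotic 2-links.

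\section{Introduction and main results.}

Manifolds are compact, oriented and smooth, and isotopies of submanifolds are ambient. We write $S=S^2\times S^2$, $kS$ for the connected sum of $k$ copies of $S$, and $S^\circ$ for $S$ minus an open ball. The aim of this paper is to produce exotic copies of a 2-link that is prescribed in advance.

\begin{definition}
$\bullet$ A \emph{2-link} $\Gamma=\Gamma_1\sqcup\dots\sqcup\Gamma_n$ in a 4-manifold $X$ is a union of $n\geq1$ disjoint embedded 2-spheres with trivial normal bundles. We also regard $\Gamma$ as a 2-link in $X\#kS$, by summing away from $\Gamma$.

$\bullet$ \emph{Surgery} on $\Gamma$ replaces a neighborhood $S^2\times D^2$ of each component by $D^3\times S^1$.

$\bullet$ Two 2-links in $X$ are \emph{smoothly inequivalent} if no diffeomorphism of $X$ takes one to the other. An \emph{exotic copy} of $\Gamma$ is a 2-link that is topologically isotopic to $\Gamma$ and smoothly inequivalent to it.

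$\bullet$ An exotic copy is \emph{Brunnian} if each of its proper sublinks is smoothly isotopic to the corresponding sublink of $\Gamma$.
\end{definition}

Bais, Benyahia, Malech and Torres \cite{BBMT} constructed infinite exotic families of $n$-component 2-links in $M\#nS$ whose group is a free group or a surface group of rank $n$. Here $M$ is \emph{admissible}: it is closed and simply connected, has a Seiberg--Witten basic class, and contains two disjoint tori of square zero whose union has simply connected complement. Torres \cite{To} realized further groups. Benyahia \cite{Be} then showed that every finitely presented group is the group of some exotic 2-link in some simply connected 4-manifold. In these results the topological type of the link is an output of the construction. Auckly \cite{Au2} has a stable existence theorem for homologically essential surfaces, in which the copies are distinguished up to smooth isotopy.

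Brunnian phenomena appear in \cite{AKMR,HKKMPS} and, for free groups and up to smooth equivalence of sublinks, in \cite[Theorem B]{BBMT}. Recently Niu \cite{Ni} obtained infinitely many Brunnian exotic copies of each unlink with $n\geq2$ in $S^4$ itself, assuming the existence of the exotic unknot announced in \cite{OA}. Our main result applies to all 2-links in all closed 4-manifolds. Nothing in this paper depends on \cite{OA}.

\begin{thm}\label{A}
Let $\Gamma$ be an $n$-component 2-link in a closed connected 4-manifold $X$, and let $Y$ be the result of surgery on $\Gamma$. There is a number $k_0$ such that, for every $k\geq k_0$ with
\begin{equation}\label{parity}
k\equiv n+1+b_1(X)+b^+(X)\pmod 2,
\end{equation}
the manifold $X\#kS$ contains 2-links $\Gamma^1,\Gamma^2,\dots$ with the following properties.
\begin{enumerate}
\item Each $\Gamma^j$ is topologically isotopic to $\Gamma$.
\item The links $\Gamma,\Gamma^1,\Gamma^2,\dots$ are pairwise smoothly inequivalent.
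\item Each proper sublink of $\Gamma^j$ is smoothly isotopic to the corresponding sublink of $\Gamma$.
\item Each $\Gamma^j$ is smoothly isotopic to $\Gamma$ in $X\#(k+1)S$.
\item Surgery on the $\Gamma^j$ gives pairwise non-diffeomorphic symplectic 4-manifolds, all homeomorphic to $Y\#kS$.
\end{enumerate}
\end{thm}

For example, every finitely presented group that is normally generated by $n$ elements is the group of an $n$-component 2-link in a simply connected 4-manifold. Theorem \ref{A} therefore realizes all the groups of \cite{BBMT,To,Be} by Brunnian families. If $n\geq2$ and the components of $\Gamma$ are smoothly unknotted, then so are those of the copies.

The special case $\Gamma=S^2\times\{pt\}\subset Y\#S$ is a statement about closed 4-manifolds.

\begin{thm}\label{B}
Let $Y$ be a closed connected 4-manifold. For all large $k$ with $k+b^+(Y)-b_1(Y)$ odd, $Y\#kS$ is homeomorphic to infinitely many pairwise non-diffeomorphic symplectic 4-manifolds $Z$, each with $Z\#S\cong Y\#(k+1)S$.
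\end{thm}

Gompf \cite{G2} realized every finitely presented group by a symplectic 4-manifold, and J.~Park \cite{Pa} found infinitely many symplectic manifolds homeomorphic to $kS$ for large odd $k$. Fine and Panov \cite{FP} showed that every $Y$ receives a map of positive degree from a symplectic manifold. Theorem \ref{B} prescribes the whole stable diffeomorphism type.

The number $k_0$ of Theorem \ref{A} depends on the link. If the Brunnian property is dropped, one ambient manifold serves for two large classes of links. The next theorem replaces the $n$ summands of \cite[Theorem A]{BBMT} by a single one.

\begin{thm}\label{C}
Let $M$ be an admissible 4-manifold, for instance the $K3$ surface.
\begin{enumerate}
\item Every 2-link in $S^4$, placed in a 4-ball of $M\#S$, has infinitely many pairwise inequivalent exotic copies in $M\#S$.
\item Suppose that $M$ has an odd Seiberg--Witten invariant with zero-dimensional moduli space, as is the case if $M$ is symplectic. For every $g\geq1$, the manifold $M\#S$ contains a $2g$-component 2-link with group $\pi_1(\Sigma_g)$ and unknotted components that has infinitely many pairwise inequivalent exotic copies.
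\end{enumerate}
\end{thm}

One would like to have items (1)--(3) of Theorem \ref{A} with $k=0$. We do not prove this, and we obtain no estimate for $k_0$. Condition (\ref{parity}) is forced by item (5). If $\sigma(X)$ is odd, reversing the orientation gives items (1)--(4) for the other parity as well.

\begin{qst}
Do items (1)--(3) of Theorem \ref{A} hold for a value of $k$ that depends only on $X$?
\end{qst}

Section \ref{recipe} lists the tools and outlines the construction. Sections \ref{bordism}--\ref{model} build a symplectic manifold that is stably diffeomorphic to $Y$. The isotopies are constructed in Section \ref{isotopies}, and the smooth structures are distinguished in Section \ref{structures}. The three theorems are proved in Section \ref{proofs}.

\section{Recipe for exotic copies of a given 2-link.}\label{recipe}

\subsection{Nuclei, blocks and standard tools}

The \emph{nucleus} $N$ is a regular neighborhood of a cusp fiber and a section in an elliptic $K3$ surface. It is spin, its intersection form is hyperbolic, and its boundary is a homology sphere. It contains a regular fiber $T$, and both $N$ and $N\setminus T$ are simply connected. We call a nucleus in a symplectic 4-manifold \emph{Lagrangian} if its torus is Lagrangian. The $K3$ surface contains three disjoint nuclei. For a suitable symplectic form, one of the three tori is symplectic and the other two are Lagrangian \cite{GM,G2}.

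\begin{definition}
A \emph{block} is a closed simply connected spin symplectic 4-manifold that contains two disjoint Lagrangian nuclei.
\end{definition}

We use the following results.

\begin{enumerate}[(T1)]
\item \cite[\S1]{G2} The fiber sum $V\#_TV'$ along symplectic tori of square zero is symplectic for every choice of normal framings. Up to scaling one summand, the form is unchanged away from the tori. Disjoint Lagrangian tori, each nonzero in real homology, become symplectic when we add a small multiple of a closed 2-form that restricts to an area form on each. For a Lagrangian nucleus, this perturbation can be supported in the nucleus and can induce either orientation on $T$.

\item \cite{W2,W1} Closed simply connected 4-manifolds with isometric forms become diffeomorphic after adding enough copies of $S$. Suppose $V$ is simply connected and indefinite, and $\partial V$ is empty or a homology sphere. Then every isometry of $H_2(V\#S)$ is induced by a diffeomorphism rel boundary. (Wall's diffeomorphisms are supported in the interior.)

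\item \cite{FQ,Bo} Let $V,V'$ be simply connected, with a common boundary that is empty or a homology sphere. Every isometry $H_2(V)\to H_2(V')$ is induced by a homeomorphism rel boundary.

\item \cite{Pe,Qu,GGHKP}, \cite[Theorems A and B]{OP} For $V$ as in (T3), an orientation-preserving homeomorphism rel boundary that acts trivially on $H_2(V)$ is topologically isotopic to the identity rel boundary. If it is a diffeomorphism, then for some $w$ its extension by the identity to $V\#wS$ is smoothly isotopic to the identity rel boundary.

\item \cite{FS,Ak,Au1,Ba} Let $V$ be closed and simply connected, and let $V_K$ be obtained by knot surgery along the torus of a nucleus in $V$. Then $V_K$ is homeomorphic to $V$, and $V_K\#S\cong V\#S$.
\end{enumerate}

Changes of normal framing act transitively on the spin structures of $T^2\times D^2$. Whenever spin structures are given near two tori, we choose the framings in the fiber sum so that they match. They then extend over the standard cobordism from $V\sqcup V'$ to $V\#_TV'$, which is formed by attaching $T^2\times D^2\times[0,1]$. In particular, the sum of two blocks along one nucleus torus of each is a block.

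\begin{lemma}[Mandelbaum \cite{Ma}, Gompf {\cite[Lemma 4]{G1}}]\label{MG}
Let $V$ and $V'$ be simply connected spin 4-manifolds, summed along the tori of nuclei. Then $(V\#_TV')\#S\cong V\#V'\#2S$ rel boundary.
\end{lemma}

\begin{proof}
The standard cobordism is spin and has one 1-handle, two 2-handles and one 3-handle. The level just below the 3-handle is obtained from $V\#V'$ by surgery on two circles, and from $V\#_TV'$ by surgery on one circle. Both manifolds are simply connected and the level is spin, so each surgery adds a copy of $S$.
\end{proof}

\subsection{Strategy to prove Theorem \ref{A}}

\begin{enumerate}[(a)]
\item Represent the twisted spin bordism class of $Y$ by a Lefschetz fibration. This uses the form of the Madsen--Weiss theorem due to Galatius and Randal-Williams.
\item Correct the fundamental group by fiber sums with $K3$ surfaces, following Gompf \cite{G2}. Correct the signature by a fiber sum with a block. By Kreck's theorem the resulting symplectic manifold $Z$ is stably diffeomorphic to $Y$.
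\item Recover a stabilization of $(X,\Gamma)$ by surgery on $n$ loops. Arrange that each surgery by itself splits off a copy of $S$.
\item Modify $Z$ inside three nuclei, by fiber sums and a knot surgery that a single copy of $S$ dissolves.
\item Show that, up to isotopy, the dissolving diffeomorphism does not depend on which copy of $S$ is used. This gives the Brunnian property.
\item Distinguish the links by the Seiberg--Witten invariants of the surgered manifolds.
\end{enumerate}

The idea of dissolving a knot surgery by surgery on loops, and of taking the belt spheres as the exotic link, is that of \cite{BBMT}. So is step (f).

\section{Building blocks and auxiliary results.}

\subsection{Lefschetz fibrations in a given bordism class}\label{bordism}

Fix a connected finite complex $B$ and a complex line bundle $L\to B$, trivialized at a base point. A \emph{$B$-structure} on a vector bundle $\xi\to V$ consists of an orientation, a map $f\colon V\to B$ and a spin structure on $\xi\oplus f^*L$. Let $\Omega(B,L)$ be the bordism group of closed 4-manifolds with a $B$-structure on the tangent bundle. A spin manifold has a $B$-structure with $f$ constant, and $[S]=0$.

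A \emph{marked bundle} over a manifold $A$ is a bundle $E\to A$ of closed connected surfaces with two extra data. The first is a $B$-structure on the vertical tangent bundle $T_v$. The second is a trivialized subbundle $A\times D^2$ on which this structure is the constant standard one. A \emph{marked surface} is a marked bundle over a point.

A \emph{marked fibration} is a Lefschetz fibration $p\colon E\to A$ with connected fibers and the same two data, where $A$ is a closed connected spin surface of Arf invariant zero. The map $f$ is defined on all of $E$, and the spin structure on $T_v\oplus f^*L$ is defined off the critical points. Since $TE\cong T_v\oplus p^*TA$ there, and spin structures extend over points, $E$ defines a class $[E]\in\Omega(B,L)$.

We use two operations:
\begin{itemize}
\item the fiberwise connected sum, inside the marked disks, of two fibrations over the same base;
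\item the fiber sum of two fibrations along a common marked fiber.
\end{itemize}
Both add bordism classes, as one sees by attaching $A\times D^2\times[0,1]$ or $F\times D^2\times[0,1]$. A product $A\times F$ is null-bordant because $A$ is a spin boundary. Hence $[E]$ does not change when we \emph{enlarge the fiber}, that is, take the fiberwise sum with a product $A\times F'$. Nor does it change when we \emph{enlarge the base}, that is, take the fiber sum with $T^2\times F$.

Let $\theta\colon B_\theta\to BO(2)$ classify $B$-structures on plane bundles, and let $\MT$ be the Thom spectrum of the inverse of its universal bundle. By the Pontryagin--Thom theorem, $\pi_d\MT$ is the bordism group of closed \emph{formal bundles} of dimension $d+2$. A formal bundle is a manifold $V$ with a plane bundle $\xi$, a $B$-structure on $\xi$, and a stable isomorphism $TV\cong\xi\oplus\R^d$. A marked bundle over a stably framed base is a formal bundle with $\xi=T_v$.

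\begin{lemma}\label{GRW}
\begin{enumerate}
\item Suppose a marked bundle over the circle, with its bounding framing, is zero in $\pi_1\MT$. After enlarging the fiber, it extends to a marked bundle over a connected surface with one boundary component.
\item Let $F$ be a marked surface. Every $y\in\pi_2\MT$ is represented by a marked bundle, over a closed connected framed null-bordant surface, that has an enlargement of $F$ as a fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the classifying space of marked bundles. It is a monoid under connected sum. The space $B_\theta$ is connected and $TS^2$ admits a $B$-structure. Under these two hypotheses, \cite[Theorems A and B, \S1.1]{GRW}, which builds on \cite{GMTW,MS}, states that $\mathcal M$ is homotopy commutative and that the Pontryagin--Thom map induces an isomorphism
\[H_*(\mathcal M)[\pi_0\mathcal M^{-1}]\cong H_*(\Omega^\infty\MT).\]
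No assumption on $\pi_1(B)$ is needed.

The monoid $\pi_0\mathcal M$ is countable. Let $\mathcal M_\infty$ be the telescope of the multiplications by a sequence of marked surfaces in which every component occurs infinitely often. We obtain a map $\mathcal M_\infty\to\Omega^\infty\MT$ that is an isomorphism on homology, and hence on framed bordism. Consider the composite
\[\epsilon\colon\Omega_d^{fr}(\mathcal M_\infty)\xrightarrow{\ \cong\ }\Omega^{fr}_d(\Omega^\infty\MT)\longrightarrow\pi_d\MT,\]
where the second map is evaluation. On each stage of the telescope, our map is a translate of the Pontryagin--Thom map. A translation changes the evaluation on a framed manifold $A$ by the product of $[A]\in\Omega_d^{fr}$ with an element of $\pi_0\MT$. So if $A$ is framed null-bordant, $\epsilon$ sends a marked bundle $E\to A$ to the class of the formal bundle $E$.

Each component of $\Omega^\infty\MT$ has first homology $\pi_1\MT$. The loop in (1) is therefore null-homologous in $\mathcal M_\infty$, and so it bounds a surface in a finite stage.

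For (2), represent $y$ by a map from $S^2$ to the component of $\Omega^\infty\MT$ that contains the image of $F$. Its framed bordism class comes from a connected framed null-bordant surface in the component of $F$ in $\mathcal M_\infty$. Push this surface into a late enough stage, and homotope it to pass through the image of $F$.
\end{proof}

\begin{proposition}\label{LF}
Every $x\in\Omega(B,L)$ is represented by a marked fibration. If $4$ divides $\sigma(x)$, no critical points are needed.
\end{proposition}

\begin{proof}
\emph{Step 1: the obstruction to being a formal bundle.} Let $V$ be a closed connected 4-manifold. Suppose that $TV$ and a plane bundle $\xi$ have $B$-structures with the same map $f$. Then $TV-\xi$ has a spin structure, so it has a compatible stable trivialization off finitely many points. With a suitable sign convention, the local obstructions in $\pi_3(SO)=\Z$ add up to
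\begin{equation}\label{obs}
o(V,\xi)=\tfrac12p_1(TV-\xi)[V]=\tfrac12\bigl(3\sigma(V)-e(\xi)^2\bigr).
\end{equation}
The class $e(\xi)$ is characteristic. Hence $e(\xi)^2\equiv\sigma(V)\pmod 8$ and $o(V,\xi)\equiv\sigma(V)\pmod4$.

Conversely, every integer congruent to $\sigma(V)$ modulo $4$ equals $o(V\#S,\xi)$ for some $\xi$. Indeed, let $z_1,z_2$ be the standard basis of $H^2(S)$, and take $e(\xi)=f^*c_1(L)+2z_1+2lz_2$. Then $\xi\oplus f^*L$ is spin and $e(\xi)^2=f^*c_1(L)^2+8l$. In particular, every class in $\Omega(B,L)$ with signature divisible by $4$ comes from $\pi_2\MT$.

Near a Lefschetz critical point, $T_v$ extends to a plane bundle $\xi$, and the splitting $T_v\oplus p^*TA$ trivializes $TV-\xi$ off that point. The local obstruction is a universal constant. An elliptic $K3$ surface with $24$ nodal fibers has $e(\xi)^2=0$, since $e(\xi)$ is a multiple of the fiber class. By (\ref{obs}) its total obstruction is $-24$, so the constant is $-1$.

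\emph{Step 2: the signature modulo $4$.} Choose $s\in\{0,1,2,3\}$ with $s\equiv-\sigma(x)\pmod 4$. Take the above elliptic fibration with a section, and let $C\to D^2$ be its part over a disk containing $s$ critical values. The section and the spin structure of $K3$ make $\partial C$ a marked bundle with $f$ constant.

Let $V$ be a connected representative of $-x$. By Step 1 there is a $\xi$ with $o(V\#S,\xi)=s$. The local obstructions on $C\#V\#S$ then add up to zero, so this manifold is a formal bundle with boundary $\partial C$. By Lemma \ref{GRW}(1), after enlarging the fiber we can close up $C$ with a marked bundle. Give the closed base a spin structure of Arf invariant zero. This produces a marked fibration $E_1$ with $s$ critical points. By Step 1, $\sigma(E_1)\equiv-s\equiv\sigma(x)\pmod4$.

\emph{Step 3: the remaining class.} By Step 1, the class $x-[E_1]$ comes from $\pi_2\MT$. Lemma \ref{GRW}(2) represents it by a marked bundle $E_2$ that shares a fiber with an enlargement of $E_1$. The fiber sum of the two represents $x$.
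\end{proof}

\subsection{Correcting the fundamental group}

\begin{proposition}\label{kill}
Let $E$ be a marked fibration and let $\mu_1,\dots,\mu_n\in\pi_1(B)$, where $n\geq0$. For every large $r$ there is a closed connected symplectic 4-manifold $Z$ with a $B$-structure such that the following hold.
\begin{enumerate}
\item $[Z]=[E]+r[K3]$, and $f_*\colon\pi_1(Z)\to\pi_1(B)$ is an isomorphism.
\item $Z$ contains six Lagrangian nuclei, on which $f$ is constant, and codimension zero submanifolds $R_1,\dots,R_n$. All of these are pairwise disjoint.
\item $R_i$ contains a loop $m_i$ with $f(m_i)$ freely homotopic to $\mu_i$. For either framing of $m_i$, the result of surgery on $R_i$ along $m_i$ contains $S^\circ$ in its interior.
\end{enumerate}
Suppose that $B$ is a point, $n=0$, and $E$ is a bundle with fiber genus $g\geq1$ and base genus $h$. Then any $r\geq2g+2h+3$ is allowed, and we can take $\chi(Z)=4g(h+1)+24r$.
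\end{proposition}

\begin{proof}
We keep the names $E$, $A$ and $F$ for the total space, the base and a regular fiber as they are enlarged. A \emph{handle} of a surface is a one-holed torus in it.

\emph{Step 1: preparing the fiber.} Enlarge the fiber by handles $G_1,\dots,G_n$ with standard curves $u_i,u_i^*$. On $G_i$, let $f$ be a map $\rho_i\colon G_i\to S^1$ followed by the loop $\mu_i$. Here $\rho_i$ has degree one on $u_i$ and equals the base point near $u_i^*\cup\partial G_i$. Add further handles of this kind until $f_*\colon\pi_1(F)\to\pi_1(B)$ is onto.

Since $\pi_1(B)$ is finitely presented, $\ker f_*$ is normally generated by finitely many generically immersed curves. We make them simple as in \cite{ABKP}. By an isotopy of $F$, move every double point, and one further point of each curve, into the marked disk. At each of these points, enlarge the fiber by a handle on which $f$ is constant, and run one strand over that handle. The curves become simple and nonseparating, and pinching the new handles restores their homotopy classes. Together with the standard curves of the new handles, they normally generate the new kernel.

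We may thus assume that $\ker f_*$ is normally generated by a nonempty list of nonseparating simple closed curves $c_j$. The list can be lengthened at will by repetitions. In the special case of the statement, we skip these enlargements and use $2g$ standard curves.

\emph{Step 2: the symplectic form.} The fibration has a section. The Thurston--Gompf construction \cite[Theorem 10.2.18 and its proof]{GS} therefore gives a closed 2-form $\eta$ that is positive on the fibers and standard near the critical points. For any such $\eta$, the form $t\eta+p^*\omega_A$ is symplectic for small $t>0$.

Enlarge the fiber by one more handle $G_0$, disjoint from the $c_j$, on which $f$ is constant. Call its standard curves $u_0,u_0^*$. Replace $\eta$ by $q^*\eta+q'^*\omega_{T^2}$, where $q$ pinches $G_0$ fiberwise and $q'$ collapses the total space onto the new torus. We choose these maps so that both are orientation-preserving local diffeomorphisms on the open neck of each fiber. The new form is then positive on the fibers.

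Next enlarge the base by two handles $H_0,H_1$, with standard curves $v_a,v_a^*$. The new fibration is the pullback of the old one under a map that pinches these handles, and we pull back $\eta$ as well.

Now $E$ contains the products $A\times G_i$ and $H_a\times F$, on which $f$ depends only on the second factor. On $A\times G_0$ and on $H_a\times F$, the symplectic form is a sum of forms pulled back from the two factors. Products of curves in these regions are therefore Lagrangian.

\emph{Step 3: the fiber sums.} Let $\alpha_l\subset A\setminus H_0$ be curves that complete $v_0,v_0^*$ to a standard system on $A$. Consider the Lagrangian tori
\begin{equation}\label{tori}
v_0\times c_j,\qquad\alpha_l\times u_0,\qquad v_0^*\times u_0^*,\qquad v_1\times u_i^*\quad(1\leq i\leq n).
\end{equation}
Use distinct parallel copies of $v_0$ for distinct $j$, and of $u_0$ for distinct $l$. The tori are then pairwise disjoint. Each meets some product torus transversely once, so by (T1) they can all be made symplectic. The map $f$ is null-homotopic on each of them, and we homotope it to be constant nearby.

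Let $r$ be the number of tori. Form $Z$ by summing a $K3$ surface to each one, and extend $f$ by the constant map. The standard cobordisms show that $[Z]=[E]+r[K3]$. Each $K3$ surface contributes two Lagrangian nuclei, and we take six from the first three families in (\ref{tori}). In the special case, the fiber now has genus $g+1$ and the base has genus $h+2$, which gives the stated numbers.

By van Kampen's theorem, $\pi_1(Z)$ is the quotient of $\pi_1(E)$ by the loops on the tori (\ref{tori}). The group $\pi_1(E)$ is generated by the fiber and a section $A\times\{pt\}\subset A\times G_0$. All loops of the section die in the quotient, so $\pi_1(F)\to\pi_1(Z)$ is onto. The curves $c_j,u_0,u_0^*$ also die, and they normally generate the kernel of the surjection $\pi_1(F)\to\pi_1(B)$. This proves (1).

\emph{Step 4: the loops.} Let $R_i$ be the sum of $H_1\times G_i$ with the $K3$ surface attached along $v_1\times u_i^*$. Then (2) holds. Let $v_1'$ be a parallel copy of $v_1$, and put
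\[T_i=v_1'\times u_i\subset R_i,\qquad m_i=\{pt\}\times u_i\subset T_i.\]
The map $f|_{R_i}$ factors through an extension $R_i\to S^1$ of $\rho_i$. Hence $R_i$ is spin and $[m_i]\neq0$ in $H_1(R_i;\Z/2)$. For either framing of $m_i$, some spin structure therefore extends over the surgered manifold $R_i^*$.

Let $u_i'$ be a parallel copy of $u_i^*$. The torus $v_1^*\times u_i'$ misses $v_1\times u_i^*$ and meets $T_i$ once. So the meridian of $T_i$ is a commutator of two loops in $R_i\setminus T_i$. One of them is freely homotopic to $(v_1\cap v_1^*)\times u_i'$. This is a push-off of a loop on $v_1\times u_i^*$, so it contracts in the $K3$ summand. The meridian of $T_i$ is thus null-homotopic in $R_i\setminus T_i$.

Either framing of $m_i$ can be written as $(e_1,e_2,e_3)$, with $e_1$ tangent to $T_i$ and $e_2$ the restriction of a nowhere zero normal field of $T_i$. Indeed, rotating that field once along $u_i$ switches the two framings. The surgery replaces an annulus of $T_i$ by the disks $D^2\times\{\pm e_1\}\subset D^2\times S^2$, and $e_2$ extends over them. We obtain a sphere in $R_i^*$ with trivial normal bundle whose meridian is null-homotopic in its complement.

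Surgery on this sphere gives a manifold from which $R_i^*$ is recovered by surgery on a null-homotopic circle. So $R_i^*$ has an $S^2$-bundle over $S^2$ as a connected summand \cite[\S5.2]{GS}. This bundle is $S$ because $R_i^*$ is spin.
\end{proof}

Step 4 plays the role of the trick of Moishezon used in \cite{BBMT}.

\subsection{Blocks with prescribed signature and blocks that dissolve}

\begin{lemma}\label{blocks}
\begin{enumerate}
\item For every $t\geq0$ there is a block of signature $16t$.
\item There is a $c_0\geq1$ such that for every $c\geq c_0$ there is a block $J(c)$ with $J(c)\#S\cong2cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a point. Proposition \ref{LF}, applied to $-[K3]$, gives a marked bundle of signature $16$, with fiber genus $g_0\geq1$ and base genus $h_0$, say. Take the fiberwise sum of $m$ copies, and then the fiber sum of $m$ copies of the result. The signature is now $16m^2$, while the genera are only $mg_0$ and $mh_0$. After enlarging, we may take the genera to be
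\[g=mg_0+a,\qquad h=mh_0+b,\qquad a,b\in\{0,1\}.\]
For large $m$ we have $m^2-t\geq2g+2h+3$. Proposition \ref{kill} with $r=m^2-t$ then gives a block of signature $16t$. This proves (1).

For $t=0$ and a fixed large $m$, we get four blocks $J_{ab}$ of signature zero. Their Euler characteristics are $4c_{ab}$, where $c_{ab}=g(h+1)+6m^2$. Since $c_{11}-c_{10}-c_{01}+c_{00}=1$, these four positive integers have no common factor. By (T2) there is a $w$ such that each $J_{ab}\#wS$ is a connected sum of copies of $S$.

Every large $c$ is a sum of $q\geq w$ terms taken from the $c_{ab}$. Let $J(c)$ be the iterated fiber sum of the corresponding blocks $J_1,\dots,J_q$. Lemma \ref{MG} and induction give
\[J(c)\#S\cong J_1\#\cdots\#J_q\#qS.\]
As $q\geq w$, the right side is a connected sum of copies of $S$. Their number is $2c$ because $\chi(J(c))=4c$.
\end{proof}

Given a knot $K$, let $J(c)_K$ be the result of knot surgery in the second Lagrangian nucleus of $J(c)$. Summing along the first one, define
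\[P=N\#_TJ(c_0),\quad P'=N\#2c_0S,\qquad Q_K=N\#_TJ(c)_K,\quad Q'=N\#2cS.\]
These are simply connected spin manifolds with boundary $\partial N$. Lemma \ref{MG}, Lemma \ref{blocks} and (T5) give diffeomorphisms rel boundary
\begin{equation}\label{dissolve}
P\#S\cong P'\#S,\qquad Q_K\#S\cong Q'\#S.
\end{equation}
The forms of $P$ and $P'$ are even and unimodular, with signature zero and equal rank. By (T3), $P$ is homeomorphic to $P'$ rel boundary. Likewise $Q_K$ is homeomorphic to $Q'$ rel boundary.

If a manifold $V$ contains disjoint nuclei $N_1,N_2,N_3$, we write $V(P_1,P_2,P_3)$ for the result of replacing each $N_a$ by a manifold $P_a$ with boundary $\partial N$. We call the three positions \emph{slots}.

\subsection{A symplectic model for the surgered manifold}\label{model}

\begin{proposition}\label{modelprop}
Let $X$, $\Gamma$ and $Y$ be as in Theorem \ref{A}. There is a closed connected 4-manifold $W$ with a 2-link $\Lambda=\Lambda_1\sqcup\dots\sqcup\Lambda_n$ such that the following hold.
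\begin{enumerate}
\item $(X\#aS,\Gamma)\cong(W\#bS,\Lambda)$ for some $a,b\geq0$.
\item $W$ contains pairwise disjoint nuclei $N_1,N_2,N_3$ and copies $S_1^\circ,\dots,S_n^\circ$ of $S^\circ$. The nuclei miss $\Lambda$, and $S_i^\circ$ misses $\Lambda_j$ for $j\neq i$.
\item Surgery on $\Lambda$ gives a symplectic manifold $Z$ in which $N_1,N_2,N_3$ are Lagrangian.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $B=Y$. Since $Y$ is spin$^c$, there is a line bundle $L$ with $w_2(L)=w_2(Y)$. So $Y$ has a $B$-structure with $f=\mathrm{id}$. Let $\mu_1,\dots,\mu_n\subset Y$ be the framed core circles of the surgery on $\Gamma$. Surgery on them returns $X$, with belt spheres $\Gamma$.

Apply Proposition \ref{LF} to $[Y]$, and then Proposition \ref{kill}. This gives a symplectic manifold in the class $[Y]+r[K3]$. Sum it, along one of its six nuclei, with a block of signature $16r$. The signature detects $\Omega_4^{Spin}$, so the block represents $-r[K3]$. The result $Z$ has $[Z]=[Y]$, and $f\colon Z\to Y$ is still an isomorphism on $\pi_1$.

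The map $f$ has degree one. It is therefore onto on homology with coefficients in $\Z[\pi_1(Y)]$, and hence onto on $\pi_2$. Stable $B$-structures are classified by a fibration with total space $Y\times BSpin$, and the structure maps of both $Y$ and $Z$ to this space are 2-connected. In other words, $Y$ and $Z$ carry bordant normal 1-smoothings.

Kreck's theorem \cite[Theorem 2]{Kr} states that such manifolds are stably diffeomorphic, compatibly with the smoothings. We get a diffeomorphism $\psi\colon Y\#aS\to Z\#bS$ for which $f_*\psi_*$ is the identity of $\pi_1(Y)$ up to conjugation.

Thus $\psi(\mu_i)$ is freely homotopic to $m_i$. Homotopic 1-links in a 4-manifold are isotopic, so we may assume that $\psi(\mu_i)=m_i$. Frame $m_i$ by means of $\psi$. Let $W$ be the result of surgery on $Z$ along the $m_i$, and let $\Lambda$ consist of the belt spheres. Then $\psi$ gives (1), and Proposition \ref{kill} gives (2) and (3).
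\end{proof}

\subsection{Topological isotopy and the Brunnian property}\label{isotopies}

We keep the notation of Proposition \ref{modelprop}. The link $\Lambda$ misses the slots, so it lies in every $W(P_1,P_2,P_3)$.

\begin{proposition}\label{brunnian}
For all large $c$ and every knot $K$, there is a diffeomorphism
\[\Theta_K\colon W(P,P,Q_K)\longrightarrow W(P',P',Q')=W\#(4c_0+2c)S\]
with the following properties.
\begin{enumerate}
\item $\Theta_K(\Lambda)$ is topologically isotopic to $\Lambda$.
\item For each $i$, $\Theta_K(\Lambda\setminus\Lambda_i)$ is smoothly isotopic to $\Lambda\setminus\Lambda_i$.
\item $\Theta_K(\Lambda)$ is smoothly isotopic to $\Lambda$ after one more copy of $S$ is added.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the diffeomorphism.} Fix a homeomorphism $h\colon P\to P'$ rel boundary, and identify $P\#S$ with the boundary sum $P\natural S^\circ$. By (\ref{dissolve}) and (T2), there is a diffeomorphism
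\[\delta\colon P\natural S^\circ\to P'\natural S^\circ\quad\text{with}\quad\delta_*=h_*\oplus\mathrm{id}\ \text{ on }H_2,\]
equal to the identity near the boundary.

For $a=1,2$ and each $i$, join $\partial N_a$ to $\partial S_i^\circ$ by an arc. Choose the arcs disjoint from each other and from $\Lambda$, with interiors outside the nuclei and the $S^\circ_j$. When slot $a$ holds $P$, its union with $S_i^\circ$ and a thin neighborhood of the arc is a copy of $P\natural S^\circ$. Let $\delta_{a,i}$ be $\delta$ on this copy and the identity elsewhere. It changes slot $a$ from $P$ to $P'$, whatever the other slots hold. It is the identity near $\Lambda\setminus\Lambda_i$. Put
\[\Phi=\delta_{2,1}\circ\delta_{1,1}\colon W(P,P,Q_K)\to W(P',P',Q_K).\]

Now join slot $3$ to a copy of $S^\circ$ inside $P'$, along an arc that misses $\Lambda$. Then (\ref{dissolve}) gives a diffeomorphism
\[\Psi\colon W(P',P',Q_K)\to W(P',P',Q')\]
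that is the identity near $\Lambda$. Set $\Theta_K=\Psi\circ\Phi$. It suffices to prove (1)--(3) for $\Phi$.

\emph{Step 2: topological isotopy.} By (T4), $\delta$ is topologically isotopic to $h\natural\mathrm{id}$ rel boundary. So $\Phi$ is topologically isotopic to the homeomorphism that equals $h$ on the first two slots and the identity elsewhere. That map fixes $\Lambda$, which proves (1).

\emph{Step 3: changing the copy of $S^\circ$.} For $a=1,2$, the diffeomorphism $\delta_{a,i}\circ\delta_{a,j}^{-1}$ is supported in the submanifold
\[U_a=P'\natural S_1^\circ\natural\cdots\natural S_n^\circ\]
formed from slot $a$ and its arcs. This submanifold is simply connected, its boundary is a homology sphere, and the diffeomorphism acts trivially on $H_2(U_a)$. By (T4), there is a $w$ such that all these finitely many diffeomorphisms are smoothly isotopic to the identity, rel boundary, on $U_a\#wS$. The number $w$ does not depend on the content of slot $3$, so we may require $2c\geq w$. We claim:
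\begin{equation}\label{claim}
\text{if slot $3-a$ holds $P'$, then $\delta_{a,i}$ and $\delta_{a,j}$ are smoothly isotopic.}
\end{equation}

To see this, note that the complement of $U_a$ is connected. It contains $Q_K$ and, in slot $3-a$, a copy of $S^\circ$. It therefore contains $Q_K\natural S^\circ\cong N\#(2c+1)S$, and hence a punctured $wS$. Joining the latter to $U_a$ along an arc gives a copy of $U_a\#wS$ in which the isotopy can be performed. This proves (\ref{claim}).

\emph{Step 4: smooth isotopy.} The map $\Phi$ fixes $\Lambda\setminus\Lambda_1$. For $i\neq1$, the supports of $\delta_{1,1}$ and $\delta_{2,i}$ are disjoint. Using (\ref{claim}) twice, we get smooth isotopies
\begin{equation}\label{swap}
\Phi=\delta_{2,1}\circ\delta_{1,1}\ \simeq\ \delta_{2,i}\circ\delta_{1,1}\ =\ \delta_{1,1}\circ\delta_{2,i}\ \simeq\ \delta_{1,i}\circ\delta_{2,i}.
\end{equation}
The last map fixes $\Lambda\setminus\Lambda_i$, which proves (2).

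For (3), form $W\#S$ at a ball away from $\Lambda$ and from all the pieces and arcs above. The new summand provides a further copy $S_{n+1}^\circ$, which misses all of $\Lambda$. Run Step 3 with $n+1$ copies, increasing $w$ if necessary. Then (\ref{swap}) with $i=n+1$ shows that $\Phi\#\mathrm{id}$ is smoothly isotopic to a map that fixes $\Lambda$.
\end{proof}

\subsection{Infinitely many smooth structures}\label{structures}

Surgery on $\Lambda\subset W(P,P,Q_K)$ gives the manifold $Z_K=Z(P,P,Q_K)$. To distinguish these manifolds we use the two ways of making a Lagrangian torus symplectic, an idea taken from Smith \cite{Sm}.

\begin{proposition}\label{distinct}
Fix $c\geq c_0$, and let $K$ range over the torus knots $T(2,2g+1)$ with $g\geq1$. The manifolds $Z_K$ are symplectic and fall into infinitely many diffeomorphism types.
\end{proposition}

\begin{proof}
For the unknot $O$, the manifold $Z_O$ is a symplectic sum of $Z$ with three blocks. Let $\omega$ be its form and $\kappa$ its canonical class. Let $N_4$ be the second Lagrangian nucleus of $J(c)$, with torus $T$ and section $\Sigma$. By definition,
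\[Z_K=Z_O\#_T\bigl(S^1\times S^3_0(K)\bigr),\]
where $T$ is identified with the product of $S^1$ and a meridian of $K$. Since $K$ is fibered, the second summand is a genus $g$ surface bundle over $T^2$, and this torus is a section. It has a symplectic form $\omega'$ for which the fiber and the section are symplectic \cite{FS}.

Perturb $\omega$ inside $N_4$ to forms $\omega_+$ and $\omega_-$ that orient $T$ in opposite ways. Sum $\omega_\pm$ with a positive multiple of $\pm\omega'$, using the same gluing map for both signs. This gives two symplectic forms on $Z_K$ with the same orientation. Let $\kappa_\pm$ be their canonical classes.

As $\partial N_4$ is a homology sphere, $H_2(Z_K)$ is generated by $H_2(Z_O\setminus N_4)$, a parallel copy of $T$, and the sum $\Sigma_K$ of $\Sigma$ with a fiber. The classes $\kappa_\pm$ agree on the first of these and vanish on the second. On $\Sigma_K$, each summand contributes its canonical class plus the class of its symplectically oriented torus. Hence
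\[\kappa_\pm\cdot\Sigma_K=(\kappa\cdot\Sigma\pm1)\pm\bigl((2g-2)+1\bigr)=\kappa\cdot\Sigma\pm2g.\]
So $\kappa_+-\kappa_-$ has divisibility $4g$ in $H^2(Z_K)/\mathrm{torsion}$.

Since $b^+(Z_K)>1$, both $\kappa_\pm$ are Seiberg--Witten basic classes by Taubes' theorem \cite{Ta}. The set of basic classes is finite. Thus the largest divisibility of a nontorsion difference of basic classes is a finite invariant of the oriented manifold. For $Z_K$ it is at least $4g$. There are therefore infinitely many oriented diffeomorphism types, and so infinitely many unoriented ones.
\end{proof}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{A}}

Take $W,\Lambda,Z,a,b$ from Proposition \ref{modelprop}. Let $c$ be large enough for Proposition \ref{brunnian}, with $4c_0+2c\geq b$, and put
\[k=a-b+4c_0+2c.\]
Proposition \ref{modelprop}(1) identifies $(W\#(4c_0+2c)S,\Lambda)$ with $(X\#kS,\Gamma)$. Let $\Gamma^K\subset X\#kS$ be the image of $\Theta_K(\Lambda)$. Items (1), (3) and (4) hold for $\Gamma^K$ by Proposition \ref{brunnian}.

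Surgery on $\Gamma^K$ gives $Z_K$, which is homeomorphic to $Z(P',P',Q')\cong Y\#kS$. By Proposition \ref{distinct}, we can choose knots $K_1,K_2,\dots$ such that the $Z_{K_j}$ are symplectic and are diffeomorphic neither to each other nor to $Y\#kS$. The normal framing of a 2-sphere is unique up to homotopy and orientation, so equivalent links have diffeomorphic surgeries. Items (2) and (5) follow, with $\Gamma^j=\Gamma^{K_j}$.

As $c$ varies, $k$ takes all large values of one parity. Since $Z_{K_j}$ is almost complex, the integer
\[\tfrac12(\chi+\sigma)(Z_{K_j})=1-b_1(X)+b^+(X)-n+k\]
is even. So this parity is the one in (\ref{parity}).\hfill$\square$

\subsection{Proof of Theorem \ref{B}}

Apply Theorem \ref{A} to $X=Y\#S$ and $\Gamma=S^2\times\{pt\}$, whose surgery is $Y$. Condition (\ref{parity}) says that $k+b^+(Y)-b_1(Y)$ is odd. Item (5) provides the manifolds $Z$, and item (4) gives $Z\#S\cong Y\#(k+1)S$.\hfill$\square$

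\subsection{Proof of Theorem \ref{C}}

In both parts we use knots $K_j$ with Alexander polynomials
\[\Delta_j(t)=1+\sum_{l=1}^j\bigl(t^{dl}-2+t^{-dl}\bigr),\]
where $d$ is large. All $2j+1$ nonzero coefficients are odd. If $d$ is large compared with the support of a given Seiberg--Witten polynomial, multiplication by $\Delta_j(t^2)$ creates $2j+1$ disjoint translates of that support.

\emph{Part (1).} The case $G=\Z$ of \cite[Theorem A]{BBMT} gives topologically unknotted spheres $U^j\subset M\#S$. By \cite[\S3.4]{BBMT}, the surgery $Z_j$ on $U^j$ has Seiberg--Witten polynomial $\Delta_j(t^2)\cdot\mathcal{SW}$. Here $\mathcal{SW}\neq0$ does not depend on the knot, and $t$ is a class of infinite order. So $Z_j$ has at least $2j+1$ basic classes.

Given $\Gamma\subset S^4$, let $\Gamma^j=\Gamma\#U^j\subset S^4\#M\#S$, with the sum taken along $\Gamma_1$. Arrange that $U^j$ agrees with a standard unknot $U^0$ near the summing ball. A homeomorphism isotopic to the identity takes $U^j$ to $U^0$. By uniqueness of normal bundles \cite[\S9.3]{FQ}, it can be chosen to fix a small summing ball. Its extension by the identity takes $\Gamma^j$ to $\Gamma\#U^0=\Gamma$ and acts trivially on homology. By (T4), $\Gamma^j$ is topologically isotopic to $\Gamma$.

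Surgery on $\Gamma_1\subset S^4$ gives a homology $S^1\times S^3$, which we call $Y_1$. Surgery on the first component of $\Gamma^j$ gives
\[\widetilde Z_j=\bigl(Z_j\setminus\nu(\gamma)\bigr)\cup_{S^1\times S^2}\bigl(Y_1\setminus\nu(\gamma_1)\bigr),\]
where $\gamma$ and $\gamma_1$ are the core circles and $\gamma_1$ generates $H_1(Y_1)$. We use the gluing formula for sums along circles \cite{Su}. It states that summing a manifold with $b^+>1$ to a homology $S^1\times S^3$, along a generator of the first homology of the latter, preserves the Seiberg--Witten invariants up to sign. So $\widetilde Z_j$ has at least $2j+1$ basic classes.

The first components of the $\Gamma^j$ thus represent infinitely many smooth equivalence classes. Each link has only $n$ components, so the links do too. Pass to a subsequence.

\emph{Part (2).} In $\Sigma_g\times S^2=\partial(\Sigma_g\times D^3)$, take $2g$ disjoint loops representing the standard generators of $\pi_1(\Sigma_g)$. Frame them so that a fixed spin structure extends over the surgeries. Attaching 5-dimensional 2-handles along all but one of them cancels all but one of the 1-handles of $\Sigma_g\times D^3$. The result is $(S^1\times D^4)\natural(S^2\times D^3)$. In its boundary $(S^1\times S^3)\#S$, the remaining loop is isotopic to $S^1\times\{pt\}$.

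It follows that surgery on all $2g$ loops gives $S$, and that each belt sphere is smoothly unknotted. The belt spheres form a 2-link $\Lambda\subset S$ with group $\pi_1(\Sigma_g)$.

Let $M_j$ be obtained by knot surgery with $K_j$ on one of the two tori of $M$. Then $M_j$ is homeomorphic to $M$, $M_j\#S\cong M\#S$, and the Seiberg--Witten polynomial is multiplied by $\Delta_j(t^2)$. Moreover $b^\pm(M)\geq2$; see \cite[\S\S2.1, 3.4, 3.5]{BBMT} for these facts. Fix a homeomorphism $h_j\colon M_j\to M$ that is the identity on a ball. By (T2), there is a diffeomorphism $\psi_j\colon M_j\#S\to M\#S$ that agrees with $h_j\#\mathrm{id}$ on homology. By (T4), $\psi_j(\Lambda)$ is topologically isotopic to $\Lambda$. Surgery on it gives $V_j=M_j\#(\Sigma_g\times S^2)$.

We distinguish the $V_j$ by Nakamura's $Pin^-(2)$-monopole invariants, as he does for elliptic surfaces \cite{Na}. There is a local system $\ell$ with fiber $\Z$ on $V_j$ such that $H^2(V_j;\ell\otimes\Q)=H^2(M_j;\Q)$. By \cite[Theorem 1.7]{Na}, every basic class of $M_j$ with odd invariant and zero-dimensional moduli space is the characteristic class of a structure on $(V_j,\ell)$ with nonzero invariant. There are at least $2j+1$ such classes. Indeed, basic classes of $M$ are orthogonal to the surgery torus, so the translations do not change the dimension.

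A closed 4-manifold has finitely many local systems with fiber $\Z$. For each one with twisted $b^+\geq2$, only finitely many rational classes carry a nonzero invariant. This follows from the adjunction inequality \cite[Theorem 1.15]{Na}, applied to a rational basis of classes of positive square. The total number of such classes is thus a finite invariant of the oriented manifold, and it is unbounded on the $V_j$. Hence the links $\psi_j(\Lambda)$ represent infinitely many smooth equivalence classes.\hfill$\square$

\end{document}
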